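\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,tikz}

\newcommand{\BO}{\mathcal{BO}}
\newcommand{\SBO}{\mathcal{SBO}}
\newcommand{\mcT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Excluded minors for strong base-orderability via Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For each $k\ge 2$, Bonin and Savitsky constructed
  $(k-1)$-base-orderable matroids that are excluded minors for both
  $k$-base-orderability and strong base-orderability.  We give a short
  proof of their theorem in full.  We describe the bases by five lower
  bounds, from which one application of Hall's theorem yields an
  explicit transversal presentation of every single-element
  contraction.  The same description shows that these matroids are
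  excluded minors for the class of gammoids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Any element of one basis of a matroid can be traded for some element of
a second basis so that two bases result.  The properties below, which
can fail, ask that a single bijection govern many such trades.

\begin{definition}
  Let $X$ and $Y$ be bases of a matroid.  A bijection
  $\sigma\colon X\to Y$ is a \emph{$k$-exchange-ordering} if
  $$(X-W)\cup\sigma(W)\qquad\text{and}\qquad (Y-\sigma(W))\cup W$$
  are bases whenever $W\subseteq X$ and $|W|\le k$.  It is a
  \emph{strong exchange-ordering} if this holds for all $W\subseteq X$.
  A matroid is \emph{$k$-base-orderable} if every two bases have a
  $k$-exchange-ordering, and \emph{strongly base-orderable} if every two
  bases have a strong exchange-ordering.
\end{definition}

We write $k$-$\BO$ and $\SBO$ for these classes.  The members of
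$\BO=1$-$\BO$ are the \emph{base-orderable} matroids, which go back to
Brualdi \cite{brualdi} and to Brualdi and Scrimger \cite{scrimger}.
Ingleton \cite{ingleton} found a matroid that is in $\BO$ but not in
$\SBO$.  Bonin and Savitsky \cite{BS} introduced the classes $k$-$\BO$
and extended his example to an infinite family of matroids $M_\beta$,
each a base-orderable excluded minor for $\SBO$.  Our purpose is to give
a simpler proof of their result \cite[Theorem 9.3]{BS}, which is Theorem
\ref{thm:main} below.

The main step in \cite{BS} is to show that the single-element
contractions of $M_\beta$ are transversal.  This is done there with the
Mason--Ingleton characterization of transversal matroids, by evaluating
an alternating sum of ranks for each of seven types of antichains of
cyclic flats.  We avoid both the characterization and the cases.  A
basis of $M_\beta$ must contain a prescribed number of elements from each
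of five sets.  These quotas add up to one more than the rank, and every
element counts toward at least two of them.  Contracting an element
therefore removes the excess, and the quotas that remain form a
presentation.

Section \ref{sec:background} recalls the two classical results on
transversals that we need.  In Section \ref{sec:quotas}, we carry out
the argument just described, and in Section \ref{sec:sbo} we deduce the
theorem.  We assume no result of \cite{BS}, but we keep two of its
ideas: the reduction to pairs of bases that are unions of blocks, and
the treatment of those pairs by locating the partner of each element.
Section \ref{sec:gammoids}, which is not needed for the main theorem,
treats two further applications.  We recover the excluded minors for
$\BO$ in \cite[Theorem 8.1]{BS}, and we show that the single-element
deletions of $M_\beta$ are gammoids, a point left open at the end of
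\cite{BS}.

Our matroid terminology is that of Oxley \cite{oxley}.  An
\emph{$r$-set} is a set of size $r$.  For the six sets $A,\ldots,F$ that
appear later, juxtaposition denotes union, so $ABC=A\cup B\cup C$.

\section{Background on transversals and cyclic flats}
\label{sec:background}

Let $\mcT$ be a family of $n$ sets, with repetition allowed.  A
\emph{transversal} of $\mcT$ is an $n$-set whose elements can be matched
to the members of $\mcT$ so that each element lies in the member that it
represents.  We use Hall's theorem \cite{hall} in the following form.

\begin{theorem}\label{thm:hall}
  An $n$-set $Y$ is a transversal of $\mcT$ if and only if, for all $m$,
  the union of any $m$ members of $\mcT$ contains at least $m$ elements
  of $Y$.
\end{theorem}

The next result, from \cite{scrimger}, says that transversal matroids
are in $\SBO$.

\begin{theorem}\label{thm:scrimger}
  For transversals $X$ and $Y$ of $\mcT$, there is a bijection
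  $\sigma\colon X\to Y$ such that $(X-W)\cup\sigma(W)$ and
  $(Y-\sigma(W))\cup W$ are transversals for all $W\subseteq X$.
\end{theorem}

(Superimpose the two matchings.  The alternating paths pair $X-Y$ with
$Y-X$, and they can be switched independently.)

Note that any $k$-exchange-ordering of bases $X$ and $Y$ fixes each
$z\in X\cap Y$, since otherwise $(Y-\sigma(z))\cup z$ is too small to be
a basis.

A flat is \emph{cyclic} if the restriction to it has no coloops.  A
matroid on a given set is determined by its cyclic flats and their ranks
(see \cite{cyclic}).  We use this fact only to identify our matroids
with those in \cite{BS}.

\section{Matroids defined by quotas}\label{sec:quotas}

Fix a finite set $S$, a positive integer $r$, and a finite index set $J$
with $|J|\ge 3$.  For each $j\in J$, let $T_j$ be a subset of $S$ and
$t_j$ a positive integer.  A set $X$ \emph{meets quota $j$} if
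$|X\cap T_j|\ge t_j$.  An $r$-subset of $S$ that meets every quota is
\emph{admissible}.  We set $Z_j=S-T_j$ and, for $I\subseteq J$,
$$T_I=\bigcup_{j\in I}T_j\qquad\text{and}\qquad t_I=\sum_{j\in I}t_j.$$

\begin{definition}
  The pairs $(T_j,t_j)$ form a \emph{quota system of rank $r$} if
  \begin{enumerate}
  \item[(Q1)] $t_J=r+1$, and each element of $S$ is in at least two of
    the sets $T_j$,
  \item[(Q2)] $|S-T_I|\le r-t_I$ whenever $I\subsetneq J$ and
    $|I|\ge 2$, and
  \item[(Q3)] $|Z_j|>r-t_j$ for all $j$, and there are two disjoint
    admissible sets.
  \end{enumerate}
\end{definition}

Condition (Q2) ensures that every $r$-subset of $S$ has at least $t_I$
elements in $T_I$.  Condition (Q3) only rules out degenerate cases.

The following proposition, together with its argument by tight sets, is
a special case of the construction of elementary split matroids by
B\'erczi, Kir\'aly, Schwarcz, Yamaguchi, and Yokoi
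\cite[Section 3]{split}.  We include a proof for completeness.

\begin{proposition}\label{prop:matroid}
  The admissible sets of a quota system are the bases of a matroid $M$
  on $S$.  Its cyclic flats are $\varnothing$, $S$, and the sets $Z_j$,
  and $Z_j$ has rank $r-t_j$.
\end{proposition}

\begin{proof}
  Call $X\subseteq S$ independent if $|X|\le r$ and
  $|X\cap Z_j|\le r-t_j$ for all $j$, and call $Z_j$ \emph{tight} for
  $X$ if $|X\cap Z_j|=r-t_j$.  The independent $r$-sets are the
  admissible sets.  For $i\ne j$, condition (Q2) gives
  $|Z_i\cap Z_j|\le r-t_i-t_j$, so a set for which both $Z_i$ and $Z_j$
  are tight has at least $r$ elements.

  Thus, if $X$ is independent and $|X|<r$, then at most one $Z_j$ is
  tight, and only the elements of that $Z_j$ cannot be added to $X$.  A
  larger independent set has no more elements in a tight $Z_j$ than $X$
  has, so it contains an element that can be added to $X$.  Hence we
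  have a matroid, of rank $r$ by (Q3).  The closure of $X$ is
  $X\cup Z_j$ if $Z_j$ is tight, and $X$ if no set is tight.

  Since $|Z_i\cap Z_j|<r-t_i$ for $i\ne j$, each $(r-t_j)$-subset of
  $Z_j$ is independent, and its closure is $Z_j$.  So, by (Q3), $Z_j$ is
  a cyclic flat of rank $r-t_j$.  In a closure $X\cup Z_j$ as above, the
  elements of $X-Z_j$ are coloops, so there are no other proper nonempty
  cyclic flats.  Finally, $M$ has no loops since $t_j<r$ for all $j$,
  and no coloops by (Q3).
\end{proof}

We now turn to the key lemma.  Fix $x\in S$.  Let $t'_j=t_j-1$ if
$x\in T_j$, and $t'_j=t_j$ otherwise.  By (Q1), these numbers sum to at
most $r-1$.  Let $\mcT_x$ consist of $t'_j$ copies of $T_j$, for each
$j\in J$, along with enough copies of $S$ to make $r-1$ sets in all.
(Complements of cyclic flats are the usual source of presentations; see
\cite{BKM}.)

\begin{lemma}\label{lem:contract}
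  An $(r-1)$-subset $Y$ of $S-x$ is a transversal of $\mcT_x$ if and
  only if $Y\cup x$ is a basis of $M$.  In particular, $M/x$ is
  transversal.
\end{lemma}

\begin{proof}
  The set $Y\cup x$ is a basis if and only if $|Y\cap T_j|\ge t'_j$ for
  all $j$.  Every transversal satisfies these inequalities.  Conversely,
  assume that they hold.  Hall's condition is trivial for subfamilies
  whose union is $S$, and $T_J=S$, so it suffices to show that
  $|Y\cap T_I|\ge\sum_{j\in I}t'_j$ when $I\subsetneq J$ and $|I|\ge 2$.
  By (Q2),
  $$|(Y\cup x)\cap T_I|\ge t_I.$$
  If $x\notin T_I$, this is the required inequality.  If $x\in T_I$,
  then removing $x$ lowers the left side by one, while replacing each
  $t_j$ by $t'_j$ lowers the right side by at least one.
\end{proof}

\section{The excluded minors for $\SBO$}\label{sec:sbo}

Let $A,B,C,D,E,F$ be disjoint nonempty sets, called \emph{blocks}, with
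union $S$.  We view the blocks as the edges of $K_4$, drawn as in Figure
\ref{fig:square}, and we read the vertices $1,2,3,4$ modulo $4$.  The
\emph{sides} are $H_1=A$, $H_2=E$, $H_3=B$, and $H_4=D$, so $H_j$ joins
$j$ to $j+1$.  Their union is $H=ABDE$.  The \emph{diagonals} are $C$
and $F$.  For each vertex $j$, let $T_j$ be the union of the three
blocks at $j$, and let $t_j=|H_j|$.

\begin{figure}[h]
  \centering
  \begin{tikzpicture}[scale=1.2,baseline=(current bounding box.center)]
    \draw[thick] (0,2) -- node[above] {$A$} (2,2)
      -- node[right] {$E$} (2,0) -- node[below] {$B$} (0,0)
      -- node[left] {$D$} (0,2);
    \draw (0,2) -- node[pos=0.27,fill=white] {$F$} (2,0);
    \draw (2,2) -- node[pos=0.27,fill=white] {$C$} (0,0);
    \filldraw (0,2) circle (2pt) node[above left] {$1$};
    \filldraw (2,2) circle (2pt) node[above right] {$2$};
    \filldraw (2,0) circle (2pt) node[below right] {$3$};
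    \filldraw (0,0) circle (2pt) node[below left] {$4$};
  \end{tikzpicture}
  \hspace{1.2cm}
  \begin{tabular}{c|c|c|c}
    $j$ & $T_j$ & $t_j$ & $Z_j$\\ \hline
    $1$ & $ADF$ & $|A|$ & $BCE$\\
    $2$ & $ACE$ & $|E|$ & $BDF$\\
    $3$ & $BEF$ & $|B|$ & $ACD$\\
    $4$ & $BCD$ & $|D|$ & $AEF$\\ \hline
    $*$ & $CF$  & $1$   & $ABDE$
  \end{tabular}
  \caption{The six blocks and the five quotas.}
  \label{fig:square}
\end{figure}

We read the following from the figure.
\begin{enumerate}
\item[($\dagger$)] \emph{For each vertex $j$, one of $ABC$ and $DEF$
    intersects $T_j$ in exactly $H_j$, and the other contains the
    diagonal at $j$.}
\end{enumerate}

Now fix $k\ge 2$, and assume that $\beta=(A,B,C,D,E,F)$ satisfies
$$|AB|=|DE|=|C|=|F|=k.$$
Thus $|S|=4k$, and each side has fewer than $k$ elements.  We add a
fifth quota, with $T_*=CF$ and $t_*=1$.  The only $2k$-set that fails to
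meet it is $H$.

\begin{proposition}\label{prop:system}
  The five pairs $(T_j,t_j)$ form a quota system of rank $2k$ in which
  $ABC$ and $DEF$ are admissible.
\end{proposition}

\begin{proof}
  Condition (Q1) is clear.  For (Q2), set $U=J-I$, so $1\le|U|\le 3$.
  We must show that $|S-T_I|<t_U$.  If $U$ consists of $*$ and the ends
  of a diagonal, then $S-T_I$ is that diagonal, and $t_U=k+1$.
  Otherwise $S-T_I$ is the union of the sides $H_j$ with $j,j+1\in U$.
  These vertices $j$ form a proper subset of $U$, and $|H_j|=t_j$, so
  again $|S-T_I|<t_U$.

  For (Q3), we have $|Z_*|=2k$, and $|Z_j|=2k-t_j+t_{j+1}$ for each
  vertex $j$.  Both $ABC$ and $DEF$ meet quota $*$, and they meet the
  others by ($\dagger$).
\end{proof}

Let $M_\beta$ be the resulting matroid of rank $2k$.  By Proposition
\ref{prop:matroid}, its proper nonempty cyclic flats are $ABDE$, $BCE$,
$ACD$, $AEF$, and $BDF$, with ranks $2k-1$, $k+|B|$, $k+|A|$, $k+|E|$,
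and $k+|D|$, respectively.  It is therefore the matroid $M_\beta$ of
\cite[Section 9]{BS}.

Call a pair of bases of $M_\beta$ \emph{exceptional} if no block
intersects both.  Since $|S|=4k$, the bases in such a pair are
complementary, and each is a union of blocks.

\begin{lemma}\label{lem:ordinary}
  Any pair of bases $X,Y$ of $M_\beta$ that is not exceptional has a
  strong exchange-ordering.
\end{lemma}

\begin{proof}
  Choose $x\in X$ and $y\in Y$ in the same block, with $x=y$ if
  $X\cap Y\ne\varnothing$.  Then $\mcT_x=\mcT_y$, and by Lemma
  \ref{lem:contract}, $X-x$ and $Y-y$ are transversals of this family.
  Both avoid $x$ and $y$.  Take $\sigma\colon X-x\to Y-y$ as in Theorem
  \ref{thm:scrimger}, and set $\sigma(x)=y$.  Each exchange gives a
  transversal together with one of $x$ and $y$, and this is a basis by
  Lemma \ref{lem:contract}.
\end{proof}

We can now prove the theorem of Bonin and Savitsky.

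\begin{theorem}\label{thm:main}
  For every $k\ge 2$ and every $\beta$ as above,
  \begin{enumerate}
  \item $M_\beta$ lies in neither $k$-$\BO$ nor $\SBO$,
  \item $M_\beta/x$ is transversal for all $x\in S$,
  \item $M_\beta$ is an excluded minor for both $k$-$\BO$ and $\SBO$,
  \item $M_\beta$ lies in $(k-1)$-$\BO$, and
  \item the number of unordered pairs of bases with no
    $k$-exchange-ordering is two if $|A|=|B|=|D|=|E|=k/2$, and is one
    otherwise.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Lemma \ref{lem:contract} gives assertion (2).

  We first find the exceptional pairs $\{X,Y\}$.  By quota $*$, each of
  $X$ and $Y$ contains one diagonal.  Each has $k$ further elements, so
  each contains at least two, and hence exactly two, sides.  If the
  sides in $X$ met at a vertex $j$, then those in $Y$ would meet at
  $j+2$.  The basis containing the diagonal at $j$ would then be $T_j$
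  or $T_{j+2}$, and the other basis would fail that quota.  So the pair
  is $\{ABC,DEF\}$ or $\{ABF,CDE\}$.

  The first is always a pair of bases.  For each vertex $j$, one set in
  the second pair intersects $T_j$ in exactly $H_{j-1}$.  So if both
  sets are bases, then $t_{j-1}\ge t_j$ for all four vertices $j$, and
  every side has size $k/2$.  Conversely, if every side has size $k/2$,
  take a permutation of $S$ that fixes $A$ and $B$, swaps $C$ with $F$,
  and swaps $D$ with $E$.  It permutes the quotas, so it is an
  automorphism, and it maps the first pair to the second.

  By Lemma \ref{lem:ordinary}, assertions (1), (4), and (5) will follow
  once we show that $ABC$ and $DEF$ have a $(k-1)$-exchange-ordering but
  no $k$-exchange-ordering.  We regard a bijection
  $\sigma\colon ABC\to DEF$ as a partition of $S$ into $2k$ pairs.

  Take any $\sigma$ with $\sigma(AB)=F$ and $\sigma(C)=DE$.  For each
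  vertex $j$, the $t_j$ pairs that intersect $H_j$ lie in $T_j$.  Hence
  a set with one element from each pair meets quotas $1$ to $4$, and so
  is a basis unless it is $H$.  Reaching $H$ from either basis requires
  exchanging $k$ elements.  Thus $\sigma$ is a
  $(k-1)$-exchange-ordering, but not a $k$-exchange-ordering.

  On the other hand, every $1$-exchange-ordering has this form.  Indeed,
  by ($\dagger$), the basis that contains $H_j$ meets quota $j$ with
  equality, so the partner of any element of $H_j$ lies in $T_j$, and
  hence not in $H_{j+1}$.  Since opposite sides lie in the same basis,
  no pair is contained in $H$.  This forces $\sigma(AB)=F$, and so
  $\sigma(C)=DE$.

  For assertion (3), write a proper minor $N$ as
  $M_\beta/K\backslash L$, with $K$ independent and $L$ coindependent.
  If $X$ and $Y$ are bases of $N$, then $X\cup K$ and $Y\cup K$ are
  bases of $M_\beta$.  They are not complementary, since
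  $K\cup L\ne\varnothing$, so they have a strong exchange-ordering by
  Lemma \ref{lem:ordinary}.  It fixes each element of $K$, so it
  restricts to a strong exchange-ordering of $X$ and $Y$ in $N$.  Thus
  $N\in\SBO\subseteq k$-$\BO$.
\end{proof}

Since $M_\beta$ has rank $2k$, letting $k$ vary gives infinitely many
base-orderable excluded minors for $\SBO$.

\section{Excluded minors for gammoids}\label{sec:gammoids}

In a \emph{gammoid}, the ground set consists of vertices of a digraph,
and a set is independent if vertex-disjoint paths link it into a fixed
set of sinks.  The gammoids are exactly the minors of transversal
matroids, and they are closed under duality \cite{piff}.  They lie in
$\SBO$ by Theorem \ref{thm:scrimger} and the restriction argument just
used.

We begin with an observation on duality.  Assume that
$|ABC|=|DEF|=r$.  For each vertex $j$, we have $|Z_j|=r-t_j+t_{j+1}$, so
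an $r$-set $X$ meets quota $j$ if and only if $S-X$ has at least
$t_{j+1}$ elements in $Z_j$.  Comparing with Figure \ref{fig:square}
gives the following, where a prime on a $6$-tuple means that $A$ and $B$
are interchanged.
\begin{enumerate}
\item[($\ddagger$)] \emph{An $r$-set meets quotas $1$ to $4$ for a
    $6$-tuple $\gamma$ if and only if its complement meets quotas $1$ to
    $4$ for $\gamma'$.}
\end{enumerate}

Now let $\alpha=(A,B,C,D,E,F)$ satisfy $|ABC|=|DEF|=r$ and $|H|=r+1$,
and omit quota $*$.  The diagonal at $j$ has size $t_j+t_{j+2}-1$.  So
every block has size less than the sum of the quotas at its ends, which
gives (Q2).  Condition (Q1) is clear, and (Q3) follows from ($\dagger$)
and the formula for $|Z_j|$.  By Proposition \ref{prop:matroid}, the
resulting matroid is the matroid $M_\alpha$ of \cite[Section 8]{BS}.  The
next result is \cite[Theorem 8.1]{BS}.

\begin{theorem}
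  The matroid $M_\alpha$ is not in $\BO$, and for all $x\in S$, both
  $M_\alpha/x$ and $(M_\alpha\backslash x)^*$ are transversal.  Hence
  $M_\alpha$ is an excluded minor for gammoids, for $\SBO$, and for each
  class $k$-$\BO$.
\end{theorem}

\begin{proof}
  As in the proof of Theorem \ref{thm:main}, none of the $r$ pairs of a
  $1$-exchange-ordering of $ABC$ and $DEF$ can lie in $H$.  This is
  impossible since $|H|=r+1$.  By ($\ddagger$), we have
  $M_\alpha^*=M_{\alpha'}$, so Lemma \ref{lem:contract} gives the rest.
\end{proof}

Bonin and Savitsky noted that a single-element deletion of $M_\beta$ can
be neither transversal nor cotransversal.  A small change to the
presentation $\mcT_x$ shows that it is nevertheless a gammoid.

\begin{theorem}
  For all $x\in S$, the deletion $M_\beta\backslash x$ is a gammoid.
  Hence $M_\beta$ is an excluded minor for the class of gammoids.
\end{theorem}

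\begin{proof}
  The second assertion follows from the first and Theorem
  \ref{thm:main}.

  If $x\in H$, then every $2k$-subset of $S-x$ meets quota $*$.  By (Q2)
  and Theorem \ref{thm:hall}, such a set meets the other quotas if and
  only if it is a transversal of the family with $t_j$ copies of $T_j$
  for each vertex $j$.  So $M_\beta\backslash x$ is transversal.

  Otherwise, rotating the square if necessary, we may assume that
  $x\in C$.  It suffices to show that $M_\beta^*/x$ is a gammoid.  Form
  $\mcT_x$ for the $6$-tuple $\beta'$.  By ($\ddagger$) and Lemma
  \ref{lem:contract}, the bases of $M_\beta^*/x$ are the transversals of
  $\mcT_x$ in $S-x$ other than $CF-x$.  The family $\mcT_x$ consists of
  one copy of $S$, of $k-2$ sets that contain $C$, and of $k$ sets that
  we call \emph{$F$-sets}, namely $|B|$ copies of $BDF$ and $|A|$ copies
  of $AEF$.

  Take the members of $\mcT_x$ as sinks, and draw an arc from each
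  element of $S-x$ to each member that contains it.  Then replace the
  arcs from $F$ to the $F$-sets by $k-1$ new vertices, each with arcs
  from all elements of $F$ and to all $F$-sets.  A $(2k-1)$-subset of
  $S-x$ is linked to the sinks if and only if it can be matched to
  $\mcT_x$ so that some $F$-set is represented by an element outside
  $F$.  This is impossible for $CF-x$.

  Any other transversal in $S-x$ contains an element $h$ of $H$.
  Suppose that a matching for it uses all of $F$ on the $F$-sets.  If
  $S$ is represented by an element of $C$, then $h$ represents a set
  that contains $C$, and we interchange these two representatives.  So
  we may assume that $S$ is represented by an element of $H$.  This
  element lies in some $F$-set, and interchanging it with the
  representative of that set gives a matching of the required kind.
  Thus the gammoid defined by this digraph is $M_\beta^*/x$.
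\end{proof}

\begin{thebibliography}{99}

\bibitem{split} K.~B\'erczi, T.~Kir\'aly, T.~Schwarcz, Y.~Yamaguchi, and
  Y.~Yokoi, Hypergraph characterization of split matroids, \emph{J.
  Combin. Theory Ser. A} 194 (2023), 105697.

\bibitem{BKM} J.~E. Bonin, J.~P.~S. Kung, and A.~de Mier,
  Characterizations of transversal and fundamental transversal matroids,
  \emph{Electron. J. Combin.} 18 (2011), P106.

\bibitem{cyclic} J.~E. Bonin and A.~de Mier, The lattice of cyclic flats
  of a matroid, \emph{Ann. Comb.} 12 (2008), 155--170.

\bibitem{BS} J.~E. Bonin and T.~J. Savitsky, An infinite family of
  excluded minors for strong base-orderability, \emph{Linear Algebra
  Appl.} 488 (2016), 396--429; arXiv:1507.05521.

\bibitem{brualdi} R.~A. Brualdi, Comments on bases in dependence
  structures, \emph{Bull. Austral. Math. Soc.} 1 (1969), 161--167.

\bibitem{scrimger} R.~A. Brualdi and E.~B. Scrimger, Exchange systems,
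  matchings, and transversals, \emph{J. Combin. Theory} 5 (1968),
  244--257.

\bibitem{hall} P.~Hall, On representatives of subsets, \emph{J. London
  Math. Soc.} 10 (1935), 26--30.

\bibitem{ingleton} A.~W. Ingleton, Non-base-orderable matroids, in
  \emph{Proceedings of the Fifth British Combinatorial Conference},
  Congr. Numer. 15, Utilitas Math., Winnipeg, 1976, 355--359.

\bibitem{piff} A.~W. Ingleton and M.~J. Piff, Gammoids and transversal
  matroids, \emph{J. Combin. Theory Ser. B} 15 (1973), 51--68.

\bibitem{oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford
  University Press, Oxford, 2011.

\end{thebibliography}

\end{document}
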